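\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bz}{\bar\zeta}

\begin{document}
\begin{center}
{\Large\bf SINGLE TOP QUARK AND THE COMPLETE Wtb VERTEX\\[2mm]
FROM GLUON RADIATION IN THE b JET}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $m_b/m_t\to0$, single top rates and decay angles fix only six of the seven
real parameters of the Wtb vertex. A $(V+A)$ admixture $A_r$ enters
quadratically, so its sign and phase are lost. The known remedy needs
$\Lambda_b$ baryons and a nonperturbative spin retention factor. We show that
perturbative QCD itself analyses the transverse b spin. The azimuthal asymmetry
of a gluon radiated by a polarized massive quark is derived at one loop in
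closed form. It has a fixed sign, is typically $(0.1$--$0.6)\,\as$ and survives
the limit $m_b/m_t\to0$. With it, single top events determine the whole vertex.
One moment is linear in the complex $A_r$ and independent of $V_{tb}$, and its
Standard Model value is also calculated. For the High-Luminosity LHC sample of a
recent $\Lambda_b$ study, the statistical error on each of ${\rm Re}\,A_r$ and
${\rm Im}\,A_r$ is $0.009$, against $0.012$--$0.018$ with baryons. The first
number is a lowest order, parton level value.
\end{abstract}

\section{Single top quark}

Belyaev, Boos and Dudko~\cite{bbd} showed that single top production could be
separated from its backgrounds at the Tevatron. They estimated an error of
12--19\% for $V_{tb}$ and for the $(V+A)$ parameter $A_r$. Their observable, the
rate, is almost even in $A_r$. The LHC has since measured $|V_{tb}|$ to 3\%
\cite{vtb}, and ATLAS has fitted the full four-angle decay distribution
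\cite{atlas,full}. As stated in~\cite{atlas}, even this distribution cannot give
the phase of the right-handed b couplings relative to the Standard Model (SM)
one.

That phase is carried by the transverse spin of the b quark. Nelson proposed to
measure it with $\Lambda_b$ decays~\cite{nelson}; see also~\cite{galanti}. The
best hadron collider projection known to us, by Bi et al.~\cite{bi}, follows
this route. It retains an effective $1.3\cdot10^4$ of $2.5\cdot10^7$ selected
events and depends on a retention factor $r_T=0.5$--$0.8$, which perturbation
theory cannot supply.

We use the azimuth of radiation inside the b jet instead. The idea of such a
polarimeter is due to Collins~\cite{collins}, and fragmentation asymmetries have
been proposed as linear probes of light quark dipole couplings~\cite{wen}. The
Collins effect for heavy quarks was studied in~\cite{kuk}, with emphasis on its
nonperturbative part. Gluon rescattering has been used to model it for pions
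\cite{bmy}. Perturbative transverse spin asymmetries are of order
$\as m/\sqrt s$~\cite{kpr}. Here $\sqrt s$ is the mass of the quark--gluon pair,
which can be comparable to $m_b$ however heavy the top quark is. The closest
calculation is that of the absorptive part of $\rm t\to bWg$ in~\cite{hmy}. It
was done for the SM vertex and $m_b=0$, where the spin effect is absent. To our
knowledge the analysing power (\ref{main}), the relation (\ref{ZA}) and this
application are new.

\subsection{Decay amplitudes}

We treat t and W in the narrow width approximation and take
\[
{\cal L}=-\frac{g}{\sqrt2}\,\bar b\Big[\gamma^\mu(V_LP_L+V_RP_R)
+\frac{i\sigma^{\mu\nu}q_\nu}{M_W}(g_LP_L+g_RP_R)\Big]t\,W^-_\mu+{\rm h.c.},
\]
where $q$ is the W momentum. The four complex couplings contain seven physical
real parameters. The model of~\cite{bbd} is $V_L=V_{tb}$, $V_R=A_rV_{tb}$,
$g_{L,R}=0$. We write $m=m_b$, $r=M_W/m_t$ and $\delta=m/[m_t(1-r^2)]$. For
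$m_t=172.5$, $M_W=80.4$ and $m=4.8$~GeV one has $r=0.466$ and $\delta=0.0355$.

In the top rest frame, let axis 3 point along the W and axis 1 along the
transverse momentum of the charged lepton. Let $\theta_*$ be the lepton polar
angle in the W frame, with $c_*=\cos(\theta_*/2)$ and $s_*=\sin(\theta_*/2)$.
The lepton current weights the W helicities $+,0,-$ by $c_*^2$, $\sqrt2c_*s_*$,
$s_*^2$. Denote by $\Gamma$ the vertex contracted with this current and by
$\eta$ the top spin state. In the chiral representation put
$\chi=\Gamma u_t=(\chi_L,\chi_R)$. Up to a common factor, the $V_L$ term gives
\begin{equation}\label{M}
\chi_R=V_L{\sf M}\eta,\qquad
{\sf M}=\begin{pmatrix}c_*s_*/r&s_*^2\\-c_*^2&-rc_*s_*\end{pmatrix}.
\end{equation}
A fast left-handed b quark has its spin along axis 3 and picks out
$a_\up=\chi_{R\up}$. A right-handed one picks out $a_\dn=\chi_{L\dn}$. With all
couplings included these are the usual helicity amplitudes,
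\begin{gather}
a_\up=L_0c_*s_*\eta_\up+L_1s_*^2\eta_\dn,\qquad
a_\dn=R_1c_*^2\eta_\up+R_0c_*s_*\eta_\dn,\nonumber\\
L_0=\frac{V_L}{r}-g_R,\quad L_1=V_L-\frac{g_R}{r},\quad
R_0=\frac{V_R}{r}-g_L,\quad R_1=V_R-\frac{g_L}{r}.\label{LR}
\end{gather}
Let $\vec P$ be the top polarization and $P_\pm=P_1\pm iP_2$. The decay rate
$D=\av{|a_\up|^2+|a_\dn|^2}$ and the transverse b polarization
$\Pi=\Pi_1+i\Pi_2=2\av{a_\up^*a_\dn}/D$ are given by
\begin{align}
2D={}&(1+P_3)\big(|L_0|^2c_*^2s_*^2+|R_1|^2c_*^4\big)
+(1-P_3)\big(|L_1|^2s_*^4+|R_0|^2c_*^2s_*^2\big)\nonumber\\
&+2\,{\rm Re}\big[P_+(L_0^*L_1c_*s_*^3+R_1^*R_0c_*^3s_*)\big],\label{D}\\
D\Pi={}&(1+P_3)L_0^*R_1c_*^3s_*+(1-P_3)L_1^*R_0c_*s_*^3
+(P_+L_0^*R_0+P_-L_1^*R_1)c_*^2s_*^2.\label{Pi}
\end{align}
The rate $D$ is unchanged by a common phase rotation of $R_0$ and $R_1$. The
polarization $\Pi$ rotates with them.

Averaging over the orientation of the decay removes $\vec P$. The averages of
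$c_*^4$, $c_*^2s_*^2$ and $c_*^3s_*$ over $\cos\theta_*$ are $1/3$, $1/6$ and
$\pi/16$. In the model of~\cite{bbd} the mean polarization is therefore
\begin{equation}\label{kappa}
\overline\Pi=\frac{\kappa A_r}{1+|A_r|^2},\qquad
\kappa=\frac{3\pi r}{2(1+2r^2)}=1.531 .
\end{equation}

\section{b quark jet}

\subsection{Signal}

Consider ${\rm t}(t)\to{\rm W}\,{\rm b}(p)\,{\rm g}(k)$ in the rest frame of the
bg pair, reached by a boost along axis 3. Let $s=(p+k)^2$ and let
$(\theta,\phi)$ be the gluon direction. Thus $\phi$ is the azimuth of the gluon
about the W direction, counted from the lepton. We use
\begin{gather*}
\rho=\mu^2=m^2/s,\qquad \beta=1-\rho,\qquad S=\sin(\theta/2),\qquad C=\cos(\theta/2),\\
y=S^2,\qquad x=\beta y,\qquad z=1-x,\qquad v=1-\rho y .
\end{gather*}
The gluon has energy $\omega=\beta\sqrt s/2$, light-cone fraction $x$ and
transverse momentum $k_\perp=\beta\sqrt s\,SC$. The top quark has rapidity
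$\ln(1/\eps)$, where $\eps\simeq\sqrt s/[m_t(1-r^2)]=\delta/\mu$. We expand in
$\eps$ at fixed $\beta$ and $y$, keeping the full dependence on $m^2/s$.

For a gluon polarization $e$ with $e\cdot p=e\cdot k=0$, the tree amplitude is
\begin{equation}\label{tree}
g_sT^a\,\bar u(p)\left[\left(\frac{\slashed e^*\slashed k}{2p\cdot k}
-\frac{t\cdot e^*}{t\cdot k}\right)\Gamma
+\Gamma\,\frac{\slashed k\slashed e^*}{2t\cdot k}\right]u_t .
\end{equation}
We quantize spins along $\vec k$. At $\phi=0$ the basis is $\xi_+=(C,S)^T$,
$\xi_-=(-S,C)^T$, and
\begin{gather*}
u_+=s^{1/4}(\xi_+,\mu\xi_+),\qquad u_-=s^{1/4}(\mu\xi_-,\xi_-),\qquad
\vec e_\pm\cdot\vec\sigma=\mp\sqrt2\,\xi_\pm\xi_\mp^\dagger,\\
\slashed e_+^*\slashed k=2\sqrt2\,\omega\,\xi_-\xi_+^\dagger P_L,\qquad
\slashed e_-^*\slashed k=2\sqrt2\,\omega\,\xi_+\xi_-^\dagger P_R .
\end{gather*}
As $\eps\to0$, the boost leaves only $\chi_{R\up}$ and $\chi_{L\dn}$, the last
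term of (\ref{tree}) drops out, and $-t\cdot e_\pm^*/t\cdot k\to\pm
C/(\sqrt2\,\omega S)$. Order the final states by their total spin
$\lambda=\frac32,\frac12,-\frac12,-\frac32$ along $\vec k$. In units of
$g_sT^as^{1/4}/(\sqrt2\,\omega)$ the amplitude is $a_\up f+a_\dn\tilde f$, where
\begin{equation}\label{f}
f=\Big(\frac{C^2}{S},\,-\mu C,\,-\frac vS,\,\mu C\Big),\qquad
\tilde f=\Big(\mu C,\,\frac vS,\,-\mu C,\,-\frac{C^2}{S}\Big).
\end{equation}
The two vectors describe $J_3=\pm\frac12$ and are related by parity,
$\tilde f_\lambda=(-1)^{3/2-\lambda}f_{-\lambda}$. At nonzero $\phi$ each
component acquires the factor $e^{i(J_3-\lambda)\phi}$. One finds
\[
f\cdot f=\tilde f\cdot\tilde f=U\equiv\frac{2(1-y)+x^2}{y},\qquad f\cdot\tilde f=0,
\]
so there is no spin asymmetry at tree level.

\subsection{Rescattering}

The only physical cut of the one-loop QCD amplitude passes through b and g. At
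$\phi=0$ the tree amplitudes are real. Unitarity and time reversal then give
$f\to f+if_{\rm abs}$, with
\begin{equation}\label{unit}
f_{\rm abs}=\frac12\,\frac{\beta}{8\pi}\int\frac{d\Omega'}{4\pi}\,{\cal T}f' .
\end{equation}
Primes mark the intermediate state, and $\cal T$ is the $\rm bg\to bg$ amplitude
in the colour triplet channel. We label the intermediate direction by
\[
\xi'_+=c\,\xi_+-\zeta\xi_-,\qquad \xi'_-=\bz\xi_++c\,\xi_-,\qquad
w=|\zeta|^2=1-c^2 .
\]
The measure $d\Omega'/4\pi$ is $dw$ times the average over $\arg\zeta$. The
overlaps of $\xi'_\pm$ with spin up along axis 3 are $A=cC+\bz S$ and
$B=\zeta C-cS$. The values of $\lambda$ and $J_3$ fix the phases of (\ref{f}) for
a general direction:
\[
f'=\big(-A^2/B,\;-\mu A,\;1/\bar B-\rho B,\;\mu\bar AB/\bar B\big).
\]

The Abelian Compton amplitude for unit charge is
\[
-\bar u\left[\frac{\slashed e^*(\slashed p+\slashed k+m)\slashed e'}{s\beta}
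-\frac{2(p'\cdot e^*)\slashed e'+\slashed e'\slashed e^*\slashed k}{s\beta(1-\beta w)}\right]u'
=-\frac{2K}{1-\beta w}.
\]
Inserting the spinors above gives
\begin{equation}\label{K}
K=\begin{pmatrix}
c^3&\mu c^2\bz&\rho c\bz^2&\mu\bz^3\\
-\mu c^2\zeta&c(1-\rho w)&-\mu\rho w\bz&\rho c\bz^2\\
\rho c\zeta^2&\mu\rho w\zeta&c(1-\rho w)&\mu c^2\bz\\
-\mu\zeta^3&\rho c\zeta^2&-\mu c^2\zeta&c^3
\end{pmatrix}.
\end{equation}
In detail, for real $\zeta$ the first column comes from the last of the three
terms alone. The three contributions to the second column are
$(1-\beta w)(0,c,\mu\zeta,0)$, $\beta cw(0,1,0,-1)$ and
$(\mu c^2\zeta,-\rho cw,-\mu c^2\zeta,cw)$. Parity gives the other two columns,
and a rotation about $\vec k$ gives the phases.

The QCD amplitude is the Abelian one times a colour factor~\cite{ghl}. For
incoming gluon colour $a$ and outgoing colour $b$ this factor is
$g_s^2[T^bT^a(\hat u-m^2)+T^aT^b(s-m^2)]/(-\hat t)$, where
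$-\hat t=s\beta^2w$ and $\hat u-m^2=-s\beta(1-\beta w)$. On the triplet state it
equals $g_s^2[C_F-N_c/(2\beta w)]$. Hence (\ref{unit}) becomes
\begin{equation}\label{abs}
f_{\rm abs}=\frac{\as}{4}\int_0^1dw\,{\cal R}(w)\,\av{Kf'},\qquad
{\cal R}(w)=\frac{N_c}{w}+\frac{\beta}{N_c(1-\beta w)},
\end{equation}
where the brackets denote the average over $\arg\zeta$. The divergence at $w=0$
is the Coulomb phase. It is common to all amplitudes and cancels in every
interference.

The dispersive one-loop part is real and obeys the same parity relation as
(\ref{f}), so it only corrects $U$. Parity also gives
$f\cdot\tilde f_{\rm abs}=-\tilde f\cdot f_{\rm abs}$. The squared amplitude is
therefore
\begin{equation}\label{sq}
D\big[U-2\,(\tilde f\cdot f_{\rm abs})\,(\Pi_1\sin\phi-\Pi_2\cos\phi)\big].
\end{equation}

\subsection{Analysing power}

We need the average of $G=\tilde f^TKf'$. All its coefficients are real, so the
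terms with $1/\bar B$ may be replaced by their complex conjugates. After setting
$\bz=w/\zeta$, the integrand has the form $b(\zeta)+n(\zeta)/B$. Here $b$ comes
from the entries $-\mu A$ and $-\rho B$ of $f'$, and
$n=\sum_{j\ge-2}n_j\zeta^j$ is a Laurent polynomial. For $SG/\mu$,
\begin{align*}
n={}&-\big(CSc^3-vc^2\zeta-\rho CSc\zeta^2+C^2\zeta^3\big)A^2\\
&+\rho CSc\zeta^2-\rho vw\zeta-CSc(1-\rho w)+C^2c^2w/\zeta\\
&+\big(\rho CS\zeta^3+\rho vc\zeta^2-\rho CSc^2\zeta-C^2c^3\big)A\bar B,
\end{align*}
with $A=cC+wS/\zeta$ and $\bar B=wC/\zeta-cS$. The pole $\zeta_0=cS/C$ lies
inside the circle $|\zeta|^2=w$ exactly when $w>y$. Cauchy's theorem gives
\begin{equation}\label{cauchy}
\Big\langle\frac nB\Big\rangle=
-\frac1{cS}\Big(n_0+\frac{n_{-1}}{\zeta_0}+\frac{n_{-2}}{\zeta_0^2}\Big)
+\Theta(w-y)\,\frac{n(\zeta_0)}{cS}.
\end{equation}
The ingredients are listed in Table~\ref{coef}. Their sum is
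\[
\av G=\frac{\mu}{SC}\Big[C^2\beta w(\beta vw-1)-xz\,\Theta(w-y)\Big].
\]
It vanishes at $w=0$, as the cancellation of the Coulomb phase requires.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{llll}
\hline
&$SG/\mu$&$G_1$&$SG_2$\\ \hline
$\av b$&$C[\rho^2w^2(1+x)-c^2(1-\rho w)]$&$\rho SC[c^2(1-\rho w)-\rho^2w^2]$&
$\rho C[yc^2(1-\rho w)-\rho vw^2]$\\
$n_0/(cC)$&$S[2wc^2-1+\rho w^2(2+x)]$&$-c^4C^2-2\rho c^2yw-\rho^2yw^2$&
$S[\rho c^2w(1-2y)-c^4C^2-\rho vw^2]$\\
$n_{-1}/(c^2w)$&$vw$&$-S(2c^2C^2+\rho yw)$&$C^2[c^2(1-2y)+\rho yw]$\\
$n_{-2}/(c^3w^2)$&$-CS$&$-Cy$&$C^3S$\\
$n(\zeta_0)/(cS)$&$-xz/C$&$z(\rho y-C^2)/(SC)$&$(w-y)[zC^2-\rho y(1+x)]/(Cy)$\\ \hline
\end{tabular}
\caption{\label{coef}Ingredients of the azimuthal averages. The last two columns
are used in Section~\ref{back}.}
\end{table}

The $w$ integral in (\ref{abs}) is now elementary. It gives
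$\tilde f\cdot f_{\rm abs}=-\as\mu H/(4SC)$, where $H=N_ch_1+h_2/N_c$ and
\begin{align}
h_1&=\beta(1-y)\Big(1-\frac{\beta v}{2}\Big)+xz\ln\frac1y,\nonumber\\
h_2&=(1-y)\Big[\frac{\beta^2v}{2}+\rho y\Big(\ln\frac1\rho-\beta\Big)\Big]
+xz\ln\frac z\rho .\label{h}
\end{align}
The ratio of the squared tree amplitude to the Born one is
$2g_s^2C_FU/(s\beta^2)$. The phase space is
$(ds/2\pi)(\beta/8\pi)\,dy\,d\phi/2\pi$. With (\ref{sq}), the probability of
radiation becomes
\begin{equation}\label{main}
\boxed{\begin{aligned}
d{\cal P}&=\frac{\as C_F}{2\pi}\,\frac{d\beta\,dy}{\beta\rho}\,\frac{d\phi}{2\pi}\,
U\,\big[1+{\cal A}\,(\Pi_1\sin\phi-\Pi_2\cos\phi)\big],\\
{\cal A}&=\frac{\as}{2}\sqrt{\frac{\rho y}{1-y}}\;
\frac{N_ch_1+h_2/N_c}{2(1-y)+x^2}.
\end{aligned}}
\end{equation}
Both $U$ and $\cal A$ are given at their lowest order in $\as$ and $\eps$.
Neither depends on $m_t$ or on the weak couplings. Since $\beta v<1$,
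$\ln(1/\rho)>\beta$ and $z>\rho$, every term in (\ref{h}) is positive. Thus
${\cal A}>0$ for all $0<\beta,y<1$, and the asymmetry cannot cancel on
integration. Table~\ref{val} shows its size.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
&$y=0.2$&$y=0.5$&$y=0.8$\\ \hline
$s=2m^2$&0.16&0.35&0.56\\
$s=4m^2$&0.15&0.30&0.35\\
$s=10m^2$&0.10&0.20&0.19\\ \hline
\end{tabular}
\caption{\label{val}Analysing power ${\cal A}/\as$ for $N_c=3$.}
\end{table}

Three known results check the calculation.
\begin{enumerate}
\item $U/\beta=(1+z^2)/x-m^2/(p\cdot k)$ is the quasi-collinear splitting
function~\cite{cdt}.
\item At $\mu=0$, Eq.~(\ref{cauchy}) gives $\av{Kf'}=f\,\Theta(y-w)$. The
$x$-dependent phase in (\ref{abs}) is then $(\as/4)(N_c\ln x-N_c^{-1}\ln z)$.
This is the phase of the massless one-loop splitting amplitude~\cite{bddk},
which tests the sign, normalization and colour factors.
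\item At fixed $y$, $\cal A$ vanishes for a soft gluon, $\beta\to0$, as heavy
quark spin symmetry demands.
\end{enumerate}

\subsection{Main backgrounds}\label{back}

At order $\eps$ the SM has azimuthal modulations of its own, already at tree
level. Most of them are removed by comparing t with $\rm\bar t$. Define $\phi$ in
the same way for both and set
\begin{equation}\label{Z}
Z=\frac{\av{\Omega e^{i\phi}}_{\rm t}-\av{\Omega e^{i\phi}}_{\rm\bar t}}{2i},
\qquad \Omega=\frac{mk_\perp}{s}=\mu\beta SC .
\end{equation}
These averages run over all leptonic decays, with $\Omega=0$ unless there is
radiation in a chosen compact window inside $0<\beta,y<1$.

The first harmonic of the t distribution is a sum of terms
${\rm Re}(\gamma{\cal K}e^{-i\phi})$. Here $\gamma$ is bilinear in the couplings,
and the imaginary part of the QCD factor $\cal K$ is absorptive. A
$\rm\bar t$ decay is the mirror image of a t decay with conjugate couplings, so
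the corresponding term is ${\rm Re}(\gamma{\cal K}^*e^{-i\phi})$. Hence $Z$
contains only $\gamma\,{\rm Im}\,{\cal K}$. Tree and dispersive contributions
cancel to all orders in $\eps$. The same holds for tree graphs with one more
parton, so (\ref{unit}) gives all of $Z$ at order $\as^2$.

What remains is the absorptive SM term of order $\eps$. After the boost,
(\ref{M}) becomes $\chi_R=V_L\,{\rm diag}(1,\eps)\,{\sf M}\eta$, up to the common
factor. By (\ref{tree}), a unit component $\chi_{R\dn}$ radiates with amplitude
\[
(C,\;\mu C^2/S,\;-\rho C,\;-\mu C^2/S)=\mu\tilde f+d,\qquad d=\beta\,(C,-\mu S,0,0).
\]
The last term of (\ref{tree}) contributes only for positive gluon helicity. In
that case $\bar u(p)$ multiplies the right-handed spinor
\[
-\frac{\sqrt2\,V_L}{m_t}\,{\rm diag}(1,\eps)\,{\sf M}\,
\frac{(-S,\eps C)^T\,(\eps C,S)}{S^2+\eps^2C^2}\,\eta ,
\]
which at first order gives the amplitude
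$\eps V_L(1-r^2)r^{-1}c_*s_*\eta_\dn\,d$. Altogether $a_\dn$ is shifted by
$-\delta V_L(c_*^2\eta_\up+rc_*s_*\eta_\dn)$, and a new term $a_dd$ with
$J_3=-\frac12$ appears, where
\[
a_d=\eps V_L\Big(-c_*^2\eta_\up+\frac{1-2r^2}{r}\,c_*s_*\eta_\dn\Big).
\]
With the averages used for (\ref{kappa}), $\overline\Pi$ is shifted by
$-\kappa\delta(1+r^2)/2$. The analogous mean of $2a_\up^*a_d$ is $-\kappa r^2\eps$.

The expansion may be used under the integral (\ref{unit}). The spinor displayed
above is bounded at all angles. The exact eikonal factor has
$(1-\eps^2)SC/(S^2+\eps^2C^2)$ in place of $C/S$. The difference is concentrated
at $S\lesssim\eps$, where its leading part averages to zero about axis 3 and
leaves $O(\eps^2\ln\eps)$. The same expressions show that even and odd values of
$J_3-\frac12$ come with even and odd powers of $\eps$. The next SM term in the
first harmonic is therefore of order $\eps^3$, up to a logarithm.

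For a general direction $d'=\beta(A\bar B/B,\mu\bar B,0,0)$. By (\ref{abs}),
\[
{\rm Im}\big[(f+if_{\rm abs})^*\cdot(d+id_{\rm abs})\big]=-\frac{\as\beta H'}{4SC},
\qquad H'=\int_0^1dw\,{\cal R}\;SC\,\av{G_1-G_2},
\]
where $G_1=d^TKf'/\beta$ and $G_2=f^TKd'/\beta$. In $G_2$ the polynomial part
$b$ comes from the entry $\mu\bar B$. Table~\ref{coef} and (\ref{cauchy}) give
\[
SC\av{G_1-G_2}=C^2w\Big[\frac zy-\rho\beta(1-2\rho y)w\Big]
-\Theta(w-y)\Big\{2\rho xy+w\Big[\frac{zC^2}{y}-\rho(1+x)\Big]\Big\}.
\]
The Coulomb phase again cancels, and $H'=N_ch_3+h_4/N_c$ with
\begin{align*}
h_3={}&C^2\Big[z+\rho(1+x)-\frac{\rho\beta}{2}(1-2\rho y)\Big]-2\rho xy\ln\frac1y,\\
h_4={}&\frac{\rho z(1+2x)}{\beta}\ln\frac z\rho
-C^2\Big[\frac zx(x+\ln z)+\rho(1+x)
+\frac\rho\beta(1-2\rho y)\Big(\ln\frac1\rho-\beta-\frac{\beta^2}{2}\Big)\Big].
\end{align*}
Collecting the terms in the model of~\cite{bbd}, we obtain
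\begin{equation}\label{ZA}
\boxed{Z=Z_0\,(A_r+A_0),\qquad Z_0=\frac{\as^2C_F}{8\pi}\,\kappa I,\qquad
A_0=-\frac\delta2\Big(1+r^2-r^2\frac{I'}{I}\Big).}
\end{equation}
Here $I=\int H\,d\beta\,dy$ and $I'=\int(\beta/\rho)H'\,d\beta\,dy$ are taken
over the window. The omitted terms are of higher order in $\as$, or of third
order in $A_r$ and $\eps$ up to logarithms. The element $V_{tb}$ has cancelled.
Since $A_0$ is real, ${\rm Im}\,Z$ is a null test of CP invariance.

\subsection{Signal and background study}

We choose the cuts
\[
2m^2<s<10m^2,\qquad 0.1<y<0.9,
\]
which ensure $k_\perp>1$~GeV and $\eps<0.12$. For $\as=\as(m)\simeq0.22$,
Eq.~(\ref{main}) puts about 30\% of the b jets in this window. The $y$ integrals
are
\begin{align*}
\textstyle\int h_1\,dy&=0.63116\,\beta-0.22706\,\beta^2-0.07867\,\beta^3,\\
\textstyle\int h_3\,dy&=0.4\,(1+\rho-\rho\beta/2)+0.15733\,\beta(\rho^2+\rho-1)
-0.21145\,\rho\beta .
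\end{align*}
Integration over $0.5<\beta<0.9$ gives $I=0.1193N_c$ and $I'=0.4067N_c$ at
leading colour. In this approximation the SM background is
$A_0=-0.0216+0.0132\simeq-0.008$. Because $h_2>0$, the full $I$ exceeds $0.358$.

Take $N$ decays, half t and half $\rm\bar t$. By (\ref{main}), the variance of
each component of $Z$ is $\as C_FJ/(4\pi N)$, where
\[
J=\int\beta(1-y)\big[2(1-y)+x^2\big]\,d\beta\,dy=0.1476 .
\]
The statistical errors are therefore
\begin{equation}\label{err}
\Delta\,{\rm Re}A_r=\Delta\,{\rm Im}A_r
=\frac{1}{\kappa I}\sqrt{\frac{16\pi J}{C_F\as^3N}}
<\frac{4.31}{\as^{3/2}\sqrt N}.
\end{equation}
The sample needed to see a given $A_r$ grows as $|A_r|^{-2}$. For a fixed moment
of (\ref{D}) it grows as $|A_r|^{-4}$.

No top polarization is needed for (\ref{err}), so top pairs can be used as well
as single tops. This allows a comparison on the sample of~\cite{bi}, which has
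$2.5\cdot10^7$ selected $\rm t\bar t$ events and $2.3\cdot10^6$ background events
at $3\,{\rm ab}^{-1}$. We count the background as additional unpolarized jets.
The effective baryon yield of~\cite{bi} is $N_\Lambda\simeq2\times6600$. A
perfect baryon analyser with direction $\hat n$ has the modulation
$r_T\vec\Pi\cdot\hat n$. Weighting events by the expected $\vec\Pi\cdot\hat n$
gives the error $(r_T^2N_\Lambda Q/3)^{-1/2}$. From (\ref{D}) and (\ref{Pi}),
\[
Q=\overline{|\Pi/A_r|^2}=\frac{24r^2\,(1-r^2+r^2\ln r^2)}{(1+2r^2)(1-r^2)^2}=2.68 .
\]
Table~\ref{cmp} shows the result.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
polarimeter&analysing power&statistical error on $A_r$\\ \hline
$\Lambda_b$ decay&input, $r_T=0.8$--$0.5$&0.012--0.018\\
gluon azimuth&calculated, $\as=0.22$&0.009\\ \hline
\end{tabular}
\caption{\label{cmp}The two polarimeters on the event sample of~\cite{bi}, for
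$g_{L,R}=0$. The second line is a parton level value with full angular
acceptance.}
\end{table}

This comparison has limits. The baryon numbers include reconstruction losses and
depolarization. Ours omit hadronization, detector effects, radiation from the
production stage and higher orders in $\as$, which contain logarithms of
$m_t/m$ and need not be small. A dilution of the asymmetry by a factor of
1.3--2 would remove the numerical advantage, so we do not claim it at detector
level. Nor do we claim a smaller statistical error than a one-parameter fit of
the $O(\delta)$ interference in the lepton spectra. Indirect bounds from
$\rm B\to X_s\gamma$ are tighter when cancellations between operators are
excluded~\cite{gm}.

\subsection{Wtb coupling and $V_{tb}$}

We finally let all four couplings be free and work at leading order in $\eps$.
Single top quarks are polarized. Take a sample with known polarization $P\ne0$
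and write $P_3=P\cos\vartheta$, $P_\pm=P\sin\vartheta\,e^{\pm i\psi}$. The angles
$\vartheta$ and $\psi$ vary with the orientation of the decay. By (\ref{main}),
the distribution in $\vartheta,\psi,\theta_*,\phi$ is proportional to
\[
D-{\cal A}\,{\rm Im}\big(D\Pi\,e^{-i\phi}\big).
\]
By (\ref{D}) and (\ref{Pi}), it contains all sixteen real bilinears of
$X=(L_0,L_1,R_0,R_1)$. They multiply linearly independent functions. Indeed,
different harmonics of $\psi$ and $\phi$ are orthogonal, while terms with the
same harmonic differ in the factor $1\pm P_3$ or in the powers of $c_*$ and
$s_*$.

Since $\cal A$ is known and nonzero, the normalized distribution fixes the matrix
$X_i^*X_j$ up to scale. It therefore fixes $X$ up to one complex factor.
Inverting (\ref{LR}) gives
\[
(V_L,\,g_R,\,V_R,\,g_L)=\frac{r}{1-r^2}\,
(L_0-rL_1,\;rL_0-L_1,\;R_0-rR_1,\;rR_0-R_1),
\]
so all complex ratios of couplings follow with no discrete ambiguity. Suppose, as
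in~\cite{bbd}, that production and decay proceed through this vertex alone. The
rate is then $|V_L|^2$ times a known function of these ratios, and it fixes
$|V_L|$, that is, $|V_{tb}|$. This completes the seven parameters.

Near the SM, two moments suffice for the right-handed b couplings, even without
top polarization. Let $Z_1$ be (\ref{Z}) with the extra weight $\cos\theta_*$.
The averages of $c_*^3s_*\cos\theta_*$ and $c_*s_*^3\cos\theta_*$ are
$\pm\pi/64$. To first order in the anomalous couplings,
\[
\frac{Z}{Z_0}=\frac{V_R}{V_L}-\frac{1+r^2}{2r}\,\frac{g_L}{V_L},\qquad
\frac{Z_1}{Z_0}=-\frac{1-r^2}{8r}\,\frac{g_L}{V_L}.
\]

\section*{Conclusions}

Gluon radiation at $k_\perp\sim m_b$ measures the transverse spin of the b quark.
Its analysing power has been derived at lowest order, with full mass and colour
dependence, and is positive throughout the phase space. In perturbation theory,
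single top events therefore determine all seven parameters of the Wtb vertex.
These include the phase that present angular analyses cannot see, and no baryon
identification or retention factor is required.

The moment $Z$ gives the size, sign and phase of $A_r$ independently of
$V_{tb}$. Its SM background corresponds to $A_r\simeq-0.008$, and its parton
level statistical error at the High-Luminosity LHC is about $0.009$. A realistic
error requires resummation and a study of hadronization and detector effects,
which have not been done here. The measured value of $|V_{tb}|$ is not changed by
this work, and the Higgs search of~\cite{bbd}, settled in 2012, is not
considered.

\end{document}
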